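\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Fac}{\mathrm{Fac}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\wa}{{\circ}}
\newcommand{\wb}{{\bullet}}

\title[A short proof of an $S$-adic characterization]{A short proof of the $S$-adic characterization of minimal subshifts with $1\le p(n+1)-p(n)\le 2$}
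\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In [Discrete Math.\ Theor.\ Comput.\ Sci.\ 16 (2014) 233--286], J.~Leroy characterized the minimal subshifts with $1\le p(n+1)-p(n)\le 2$ by their directive words over a set $\cS$ of five morphisms. We give a short, self-contained proof of such a characterization, for the same subshifts and the same five morphisms. It uses a graph with three vertices and an exact formula for the complexity along its paths.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{complexity function} $p$ of a subshift counts its factors of each length. A minimal subshift is aperiodic exactly when the first difference $s(n)=p(n+1)-p(n)$ never vanishes. Those with $s$ identically $1$ are the Sturmian subshifts, and they are produced by infinite compositions of two morphisms~\cite{MH}. More generally, a subshift produced by an infinite composition of morphisms from a set $S$ is called \emph{$S$-adic}. The \emph{$S$-adic conjecture}, attributed to B.~Host, asks for a condition on such compositions that is equivalent to linear complexity. B.~Espinoza~\cite{Esp} has given an answer for minimal subshifts. His conditions involve a constant that depends on the subshift, and they do not single out a prescribed bound on $s$.

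The first class beyond the Sturmian one is given by $1\le s\le 2$. It contains the ternary Arnoux--Rauzy subshifts~\cite{AR}, the minimal subshifts of complexity $2n$ studied by G.~Rote~\cite{Rote}, and the Chacon subshift. S.~Ferenczi~\cite{Fer} showed that at most $3^{27}$ morphisms are needed to generate it. J.~Leroy~\cite{Ler} reduced this number to five and determined which directive words are needed. In his theorem, a contraction of the directive word must label a path in an explicit graph, subject to three conditions: one for properness, one for weak primitivity, and one made of inequalities between lengths. The proof follows the evolution of ten types of Rauzy graphs and treats four strongly connected components separately. It leads to a graph with nine vertices and five tables of labels. Primitivity and lengths each require a further case analysis.

In this paper we give a short proof of this characterization (Theorem~\ref{thm:final}). The subshifts and the five morphisms are those of~\cite{Ler}, and there are again three explicit conditions of the same nature. We also recover the description of the complexities $2n$ and $2n+1$. Our graph is different, and so are our directive words: we do not rederive the tables of~\cite{Ler}, but replace them by one table with nine rows and its mirror image.

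Three observations make the proof short. First, we desubstitute from the left or from the right, as convenient. One of the two sides is always free of unwanted strong bispecial factors, so a single operation suffices: attaching the runs of one letter to the neighbouring letter. Second, we do not examine bispecial factors in order of length. Lengths enter only at the end, through an exact formula for $s$ (Proposition~\ref{prop:formula}). Third, a preliminary coding removes the factors with three extensions, which account for three of the four components in~\cite{Ler}.

Several tools come from earlier work. Desubstitution by return words is due to F.~Durand~\cite{Dur98}, and the use of weak and strong bispecial factors to J.~Cassaigne~\cite{Cas}. Lemma~\ref{lem:ext} is a two-sided form of the description of extensions under return morphisms in~\cite{GLL,GL}; see also~\cite{Klo}. The closest work in method is that of F.~Gheeraert, M.~Lejeune and J.~Leroy~\cite{GLL}. They characterize the minimal ternary dendric subshifts, a subclass of ours without weak or strong factors, by a graph with two vertices. Our vertices $\II$ and $\III$ play a comparable role. Lemma~\ref{lem:strong} adapts Leroy's remark that a strong factor is a suffix of all longer right special factors. We prove all of these statements in the form we need.

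Section~\ref{sec:back} fixes the notation. Section~\ref{sec:marked} describes bispecial factors in morphic images. Section~\ref{sec:graph} defines the graph and studies one edge at a time. Section~\ref{sec:char} deals with infinite paths and ends with the characterization.

\section{Backgrounds}\label{sec:back}

\subsection{Words and subshifts}

We write $\varepsilon$ for the empty word, and $\CP(w,w')$ and $\CS(w,w')$ for the longest common prefix and suffix of two words. A \emph{subshift over $A$} is a closed shift-invariant set $X\subset A^\Z$ in which every letter of $A$ occurs. Its set of factors is $\Fac(X)$, and $\Fac_n(X)$ is the set of those of length $n$. It is \emph{minimal} if every factor occurs in every element; factors then occur with bounded gaps. A minimal aperiodic subshift has only finitely many factors with a given period.

\subsection{Factor complexity and special factors}

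Put $p_X(n)=\Card\,\Fac_n(X)$ and $s_X(n)=p_X(n+1)-p_X(n)$. For $w\in\Fac(X)$, let $\delta^-w$ and $\delta^+w$ be the numbers of letters that extend $w$ to the left and to the right. The word $w$ is \emph{left special} if $\delta^-w\ge2$, \emph{right special} if $\delta^+w\ge2$, and \emph{bispecial} if it is both. A \emph{bi-extension} of $w$ is a pair of letters $(a,b)$ with $awb\in\Fac(X)$. The \emph{bilateral order} is
\[
m_X(w)=\Card\{\text{bi-extensions of }w\}-\delta^-w-\delta^+w+1 .
\]
It vanishes unless $w$ is bispecial, and we put $m_X(w)=0$ for $w\notin\Fac(X)$. Counting factors of lengths $n+1$ and $n+2$ gives
\begin{gather}
s_X(n)=\sum_{w\in\Fac_n(X)}(\delta^+w-1)=\sum_{w\in\Fac_n(X)}(\delta^-w-1),\label{eq:first}\\
s_X(n+1)-s_X(n)=\sum_{w\in\Fac_n(X)}m_X(w).\label{eq:second}
\end{gather}
Suppose that $w$ has at most two extensions on each side. If it has four bi-extensions, then $m_X(w)=1$ and $w$ is \emph{strong}. If it has exactly two, and they differ in both coordinates, then $m_X(w)=-1$ and $w$ is \emph{weak}. In all other cases $m_X(w)=0$.

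\subsection{Morphisms and $S$-adicity}

All morphisms are non-erasing and all alphabets have at least two letters. A morphism on $\{0,1\}$ or $\{0,1,2\}$ is written as the list of its images. The set $\cS$ consists of
\[
G=[10,1,2],\quad D=[01,1,2],\quad M=[0,1,1],\quad E_{01}=[1,0,2],\quad E_{12}=[0,2,1].
\]
When a morphism $\gamma$ on $\{0,1\}$ is written as a product of elements of $\cS$, it is understood to be extended by $\gamma(2)=\gamma(1)$. A morphism is \emph{proper} if all images of letters have the same first letter and the same last letter. For a subshift $Y$, we let $\sigma\cdot Y$ be the subshift made of the shifts of the sequences $\sigma(\by)$, $\by\in Y$.

Let $(\gamma_n:A_{n+1}^*\to A_n^*)_{n\ge0}$ be a sequence of morphisms, and put $\gamma_{[q,n)}=\gamma_q\cdots\gamma_{n-1}$. A \emph{contraction} is obtained by grouping consecutive terms into such products. The sequence is \emph{weakly primitive} if for each $q$ there is $n>q$ such that every word $\gamma_{[q,n)}(x)$, $x\in A_n$, contains all letters of $A_q$. It is classical (see~\cite{Dur00}) that the factors of the words $\gamma_{[q,n)}(x)$, $n>q$, then form the language of a minimal subshift $X_q$ over $A_q$, and that $X_q=\gamma_q\cdot X_{q+1}$. We say that the sequence \emph{generates} $X_0$.

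As in~\cite{Ler}, a subshift is \emph{$\cS$-adic} with \emph{directive word} $(\varphi_t)\in\cS^{\mathbb N}$ if it is the orbit closure of a limit $\lim_t\varphi_0\cdots\varphi_t(\cdots a_ta_t.a_ta_t\cdots)$, where the $a_t$ are letters and $|\varphi_0\cdots\varphi_t(a_t)|\to\infty$.

\section{Bispecial factors in morphic images}\label{sec:marked}

\subsection{Marked morphisms}

Let $\sigma$ be a morphism on an alphabet $B$ and let $\by\in B^\Z$. The \emph{cuts} of $\sigma(\by)$ are the positions that separate the images of two consecutive letters of $\by$.

\begin{definition}
The morphism $\sigma$ is \emph{marked} by a pair of words $(u,v)$ if it is injective on letters and, for every $\by\in B^\Z$, the cuts of $\sigma(\by)$ are exactly the positions preceded by $u$ and followed by $v$.
\end{definition}

In that case $u\sigma(w)$ ends with $u$, $\sigma(w)v$ begins with $v$, and the occurrences of $uv$ in $u\sigma(w)v$ correspond to its $|w|+1$ cuts. In particular $\sigma$ is injective. The \emph{left forks} and \emph{right forks} of $\sigma$ are the words
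\[
u_{xy}=\CS(\sigma(xy),\sigma(yx)),\qquad v_{xy}=\CP(\sigma(xy),\sigma(yx))\qquad(x,y\in B,\ x\ne y).
\]

\begin{lemma}\label{lem:fork}
Let $\sigma$ be marked by $(u,v)$ and let $x\ne y$. Neither of $u\sigma(x)$ and $u\sigma(y)$ is a suffix of the other, and their longest common suffix is $u_{xy}$. The symmetric statement holds for $\sigma(x)v$, $\sigma(y)v$ and $v_{xy}$. Moreover, $\sigma$ is marked by the pair made of its shortest left fork and its shortest right fork.
\end{lemma}

\begin{proof}
If $u\sigma(x)$ were a suffix of $u\sigma(y)$, it would be a proper one, and $u\sigma(y)v$ would contain three occurrences of $uv$. The words $u\sigma(yx)$ and $u\sigma(xy)$ end with $u\sigma(x)$ and $u\sigma(y)$, so they differ. They have the same length and the same prefix $u$, so their longest common suffix is $u_{xy}$. Finally, the shortest left fork is the longest common suffix of all the words $u\sigma(x)$. It therefore precedes every cut and ends with $u$. The right side is symmetric.
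\end{proof}

We call this last pair the \emph{root} of $\sigma$. The lemma also shows that $u_{xy}$ is the longest common suffix of any two left-infinite words $\sigma(\cdots x)$ and $\sigma(\cdots y)$, and similarly for $v_{xy}$.

\begin{lemma}\label{lem:ext}
Let $\sigma$ be marked by $(u,v)$, let $Y$ be a subshift over $B$ and let $Z=\sigma\cdot Y$. Every factor of $Z$ containing $uv$ has the form $f=\ell\sigma(w)r$, where $\ell$ is a proper suffix of some $u\sigma(x)$ with $|\ell|\ge|u|$, and $r$ is a proper prefix of some $\sigma(y)v$ with $|r|\ge|v|$. For any word $f$ of this form, $\ell$, $w$ and $r$ are unique, and for all letters $a,b$,
\[
afb\in\Fac(Z)\iff
\begin{array}{l}\text{there are }x,y\in B\text{ such that }xwy\in\Fac(Y),\\
a\ell\text{ is a suffix of }u\sigma(x)\text{ and }rb\text{ is a prefix of }\sigma(y)v.\end{array}
\]
In particular, $\ell$ is a left fork if $f$ is left special, and $r$ is a right fork if $f$ is right special.
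\end{lemma}

\begin{proof}
Consider an occurrence of $f$ in some $\sigma(\by)$. The cuts that have at least $|u|$ letters of $f$ on their left and $|v|$ letters of $f$ on their right are given by the occurrences of $uv$ in $f$, so they depend only on $f$. Splitting $f$ at the first and the last of them gives $\ell$, $\sigma(w)$ and $r$. Let $x$ and $y$ be the letters of $\by$ around $w$. The previous cut and the next cut are not among those just described, so $|u\sigma(x)|>|\ell|$ and $|\sigma(y)v|>|r|$. This gives the decomposition, its uniqueness and the direct implication. The converse holds because $u\sigma(xwy)v\in\Fac(Z)$ whenever $xwy\in\Fac(Y)$. The last statement follows from Lemma~\ref{lem:fork}.
\end{proof}

We let $\cB(\sigma)$ be the set of bispecial factors of $Z$ that contain $uv$. These are the bispecial factors $\ell\sigma(w)r$ in which $\ell$ and $r$ are forks, so $\cB(\sigma)$ does not depend on the marking pair.

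\subsection{Three types of morphisms}

Put $B_\I=\{0,1\}$ and $B_\II=B_\III=\{0,1,2\}$.

\begin{definition}
A marked morphism on $\{0,1\}$ has \emph{type $\I$}. A marked morphism on $\{0,1,2\}$ with $|u_{12}|>|u_{01}|$ has \emph{type $\II$} if $|v_{12}|>|v_{02}|$, and \emph{type $\III$} if $|v_{01}|>|v_{02}|$.
\end{definition}

From now on $(u,v)$ denotes the root. In type $\I$ the only forks are $u$ and $v$. In types $\II$ and $\III$ we put
\[
(c,P)=(0,\{1,2\})\ \text{ in type }\II,\qquad (c,P)=(2,\{0,1\})\ \text{ in type }\III .
\]
There are then two left forks, $u=u_{01}=u_{02}$ and $u^*=u_{12}$. There are also two right forks: $v=v_{cy}$ for $y\in P$, and the longer fork $v^*$ of the two letters of $P$.

Each fork separates two \emph{classes} of letters, according to the letter adjacent to it in $u\sigma(x)$ or $\sigma(x)v$. The classes are $\{0\}$ and $\{1\}$ in type $\I$. In the other types they are
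\[
u:\ \{0\},\{1,2\};\qquad u^*:\ \{1\},\{2\};\qquad v:\ \{c\},P;\qquad v^*:\ \text{the two singletons in }P .
\]
Lemma~\ref{lem:ext} now reads as follows. If $\ell$ and $r$ are forks, then $\ell\sigma(w)r$ has at most two extensions on each side, indexed by the classes of $\ell$ and $r$, and
\begin{equation}\label{eq:classes}
(Q,R)\text{ is a bi-extension of }\ell\sigma(w)r\iff QwR\cap\Fac(Y)\ne\emptyset .
\end{equation}

\subsection{The initial morphism}\label{sec:tau}

The identity on $\{0,1\}$ has type $\I$, with root $(\varepsilon,\varepsilon)$. The identity on $\{0,1,2\}$ has no type, and we replace it by a coding with three new symbols $\#,\wa,\wb$:
\[
\tau_\I=[0,1],\qquad
\tau_\II=[\#\wa0\wa,\ \#\wb1\wb,\ \#\wb2\wb],\qquad
\tau_\III=[\#\wb0\wa,\ \#\wb1\wb,\ \#\wa2\wb].
\]
Then $\tau_V$ has type $V$. For $V\ne\I$ its forks are $u=\varepsilon$, $u^*=\wb$, $v=\#$ and $v^*=\#\wb$. The \emph{weight} $\|f\|$ of a word $f$ is its number of letters in $\{0,1,2\}$.

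\begin{lemma}\label{lem:tau}
Let $X$ be a subshift over $B_V$ and let $Z=\tau_V\cdot X$. For all $n\ge0$,
\[
s_X(n+1)-s_X(n)=\sum_{f\in\cB(\tau_V),\ \|f\|=n}m_Z(f).
\]
\end{lemma}

\begin{proof}
For $V=\I$ this is~\eqref{eq:second}. Otherwise, fix a word $w$. For sets of letters $Q,R$, let $\chi(Q,R)$ be $1$ if $QwR$ meets $\Fac(X)$ and $0$ if not. Extend $\chi$ bilinearly to formal combinations of sets. To a fork with classes $Q,Q'$ attach the combination $\partial=Q+Q'-(Q\cup Q')$. By~\eqref{eq:classes} and the definition of the bilateral order, $m_Z(\ell\tau_V(w)r)=\chi(\partial_\ell,\partial_r)$. Now
\[
\partial_u+\partial_{u^*}=\partial_v+\partial_{v^*}=\{0\}+\{1\}+\{2\}-\{0,1,2\}.
\]
Hence the bilateral orders of the four words $\ell\tau_V(w)r$ add up to $m_X(w)$. These words have weight $|w|$, and we conclude by~\eqref{eq:second}.
\end{proof}

\section{A graph with three vertices}\label{sec:graph}

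\subsection{Definition of the graph}

The graph $\cG$ has vertices $\I$, $\II$ and $\III$ (Figure~\ref{fig:graph}). An edge from $V$ to $V'$ is labelled by a morphism $B_{V'}^*\to B_V^*$. The \emph{left edges} are listed in Table~\ref{tab:edges}, with one edge for each value of the parameters. In rows 1--3 we have $\{z,y\}=\{0,1\}$. In the other rows we put $z=0$ and $\{x,y\}=\{1,2\}$, and we use the notation
\[
b_{2i}=0^i2,\qquad b_{2i+1}=0^i1\qquad(i\ge0).
\]
Thus every image of a letter is a power of $z$ followed by another letter. The last two columns refer to a morphism $\sigma$ of type $V$, and are explained by Lemma~\ref{lem:blocks}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={circle,draw,minimum size=8mm,inner sep=0pt}]
\node (a) at (0,0) {$\I$};
\node (b) at (2.5,0) {$\II$};
\node (c) at (5,0) {$\III$};
\draw[->] (a) to[bend left=15] (b);
\draw[->] (b) to[bend left=15] (a);
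\draw[->] (b) to[bend left=15] (c);
\draw[->] (c) to[bend left=15] (b);
\draw[->] (c) to[bend left=35] (a);
\draw[->] (a) to[out=150,in=210,looseness=6] (a);
\draw[->] (c) to[out=30,in=-30,looseness=6] (c);
\end{tikzpicture}
\caption{The graph $\cG$, with parallel edges drawn once.}\label{fig:graph}
\end{figure}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|l|c|l|}
\hline
Row & Edge & Label & Conditions & Strong & Weak\\
\hline
1 & $\I\to\I$ & $[z^{k-1}y,z^ky]$ & $k\ge1$ & & \\
2 & $\I\to\I$ & $[y,z^ky]$ & $k\ge2$ & $uv$ & $u\sigma(z^{k-1})v$\\
3 & $\I\to\II$ & $[y,z^{k-1}y,z^ky]$ & $k\ge2$ & $uv$ & \\
\hline
4 & $\II\to\III$ & $[0^{k-1}y,0^{k-1}x,0^kx]$ & $k\ge1$ & & \\
  & & or $[0^ky,0^kx,0^{k-1}x]$ & & & \\
5 & $\II\to\I$ & $[0^k1,0^k2]$ & $k\ge1$ & & $u\sigma(0^{k-1})v$\\
6 & $\II\to\I$ & $[0^{k-1}x,0^ky]$ & $k\ge1$ & & $u\sigma(0^{k-1})v^*$\\
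\hline
7 & $\III\to\III$ & $[b_{h-1},b_h,b_{h-2}]$ & $h\ge2$ & & \\
8 & $\III\to\II$ & $[b_g,b_{h-2},b_h]$ & $0\le g<h-2$, $h-g$ odd & & \\
9 & $\III\to\I$ & $[b_g,b_h]$ & $0\le g<h$, $h-g$ odd, & & $u\sigma(0^{k-1})v_{0y}$\\
  & & & $b_h=0^ky$ with $k\ge1$ & & \\
\hline
\end{tabular}
\medskip
\caption{The left edges of $\cG$.}\label{tab:edges}
\end{table}

The other edges are mirror images of these. Let $\widetilde\sigma$ be obtained from $\sigma$ by reversing the image of each letter. Let $\iota_\III=[2,1,0]$, and let $\iota_\I$ and $\iota_\II$ be the identity. For each left edge from $V$ to $V'$ with label $\gamma$, there is a \emph{right edge} from $V$ to $V'$ with label $\gamma'=\iota_V\widetilde\gamma\iota_{V'}$.

If $\sigma$ has type $V$, then so does $\widetilde\sigma\iota_V$, and $\widetilde{\sigma\gamma'}\,\iota_{V'}=(\widetilde\sigma\iota_V)\gamma$. Every statement below on left edges therefore has a mirror version for right edges, obtained by reversing all words and replacing $\sigma$ by $\widetilde\sigma\iota_V$.

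\subsection{Evolution of the types}

Let $\sigma$ have type $V$. Fix $z=0$ in types $\II$ and $\III$, and any $z\in\{0,1\}$ in type $\I$. Put $\Lambda=B_V\setminus\{z\}$. The \emph{left words} of $\sigma$ are the words
\[
u\sigma(z^i)r\qquad(i\ge0,\ r\text{ a right fork}).
\]
Put $\bar u=u^*$ in types $\II$ and $\III$, and $\bar u=u\sigma(y)$ in type $\I$, where $\Lambda=\{y\}$. Then $u$ is a proper suffix of $\bar u$. By Lemma~\ref{lem:fork}, a cut is preceded by $\bar u$ exactly when it follows the image of a letter of $\Lambda$. Consequently, for forks $\ell$ and $r$,
\begin{equation}\label{eq:avoid}
\ell\sigma(w)r\text{ does not contain }\bar uv\iff \ell=u\text{ and }w\in z^* .
\end{equation}
The \emph{right words} are the mirror notion. They are the words $\ell\sigma(c^i)v$ in types $\II$ and $\III$, and they coincide with the left words in type $\I$.

\begin{lemma}\label{lem:step}
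Let $\sigma$ have type $V$ and let $\gamma$ label a left edge from $V$ to $V'$. Then $\sigma\gamma$ has type $V'$, and its root $(u',v')$ satisfies $|u'|>|u|$ and $|v'|\ge|v|$. In any subshift $\sigma\gamma\cdot Y$, the set $\cB(\sigma\gamma)$ is obtained from $\cB(\sigma)$ by removing the left words.
\end{lemma}

\begin{proof}
The cuts of $\gamma(\by)$ are the positions that follow a letter of $\Lambda$. Hence $\sigma\gamma$ is marked by $(\bar u,v)$. This gives the inequalities and, by~\eqref{eq:avoid}, the last statement. It remains to check the type in rows 3, 4, 7 and 8. Denote the forks of $\sigma\gamma$ with primes.

Two images $z^iy$ and $z^jy$ with $i<j$ have left fork $u\sigma(z^iy)$. Two images with different last letters have the shorter left fork $u^*$. In the four rows, $\gamma(1)$ and $\gamma(2)$ end with the same letter. The word $\gamma(0)$ ends with another letter, except in row 3, where it is the shortest image. Thus $|u'_{12}|>|u'_{01}|$.

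Two images beginning with $z^ia$ and $z^ib$, where $a\ne b$, have right fork $\sigma(z^i)v_{ab}$. In row 3 we get $v'_{02}=v$ and $v'_{12}=\sigma(z^{k-1})v$, which is type $\II$. In row 4 we get $v'_{02}=\sigma(0^{k-1})v$, while $v'_{01}$ is $\sigma(0^{k-1})v^*$ or $\sigma(0^k)v^*$, which is type $\III$. If $V=\III$, the right fork of $b_g$ and $b_h$, for $g<h$, is the term of index $g$ in the sequence
\[
v,\quad v^*,\quad \sigma(0)v,\quad \sigma(0)v^*,\quad \sigma(00)v,\quad\dots
\]
indexed from $0$. Its lengths increase, since $v^*$ is a proper prefix of $\sigma(0)v$. So the longest fork is that of the two images of largest index. This gives type $\III$ in row 7 and type $\II$ in row 8.
\end{proof}

\subsection{Blocks and strong factors}

Let $Y$ be a minimal subshift over $B_V$. Its \emph{blocks} are the words $z^iy$, $y\in\Lambda$, that occur in $Y$ just after a letter of $\Lambda$. They are finitely many, and each element of $Y$ is a concatenation of blocks in a unique way. The next lemma is the origin of Table~\ref{tab:edges}.

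\begin{lemma}\label{lem:blocks}
Let $\sigma$ have type $V$, and let $Y$ be a minimal subshift over $B_V$ with at least two blocks. The following are equivalent.
\begin{enumerate}
\item[(a)] The blocks of $Y$ are the images of the letters under the label of a left edge leaving $V$, with the given letter $z$.
\item[(b)] No left word is strong in $\sigma\cdot Y$, except possibly $uv$ when $V=\I$.
\end{enumerate}
When they hold, the strong and weak left words are exactly those shown in Table~\ref{tab:edges}.
\end{lemma}

\begin{proof}
Let $a$ be a letter. The set $\Lambda z^ia$ meets $\Fac(Y)$ if and only if $z^ia$ is a prefix of a block. The word $z^{i+1}a$ is in $\Fac(Y)$ if and only if it is a factor of a block. By~\eqref{eq:classes}, the blocks thus determine the bi-extensions of all left words.

In types $\I$ and $\II$, give $z^hy$ ($y\in\Lambda$) the \emph{height} $h$, and put $d=1$ and $f_h=u\sigma(z^h)v$. In type $\III$, give $b_h$ the height $h$, and put $d=2$, $f_{2i}=u\sigma(0^i)v$ and $f_{2i+1}=u\sigma(0^i)v^*$. Let $H$ be the set of heights of blocks and let $N=\max H$. One of the two right classes of $f_h$ consists of the last letters of the words of height $h$. Call it $R$, and call the other one $R'$. The bi-extensions of $f_h$ are then:
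\[
\begin{array}{ll}
(\Lambda,R)\ \text{ iff }\ h\in H, &\qquad (\{z\},R)\ \text{ iff }\ H\text{ meets }\{h+d,h+2d,\dots\},\\[2pt]
(\Lambda,R')\ \text{ iff }\ h<N, &\qquad (\{z\},R')\ \text{ iff }\ h+d<N.
\end{array}
\]
Therefore
\begin{equation}\label{eq:strong}
f_h\text{ is strong}\iff h\in H,\ \ h+d<N\ \text{ and }H\text{ meets }\{h+d,h+2d,\dots\}.
\end{equation}
When $d=1$, the last condition follows from the second. Since $(\{z\},R')$ never occurs without $(\Lambda,R')$, a weak $f_h$ has the bi-extensions $(\Lambda,R')$ and $(\{z\},R)$. Hence $f_h$ is weak if and only if $h=N-d$ and $h\notin H$.

\emph{Type $\I$.} The left words are the $f_h$. By~\eqref{eq:strong}, (b) means that $H\subset\{0,N-1,N\}$. As $H$ has at least two elements, this gives rows 1--3 with $k=N$.

\emph{Type $\II$.} We have $N\ge1$, because $0$ occurs in $Y$. No $f_h$ is strong if and only if $H\subset\{N-1,N\}$. Assume this. The other left words are the $u\sigma(0^i)v^*$, and such a word can be left special only if $i=N-1$. For that value of $i$, its bi-extensions correspond to those of the four words
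\[
0^{N-1}1,\quad 0^{N-1}2,\quad 0^N1,\quad 0^N2
\]
that are blocks. So (b) means that these are not all blocks. Both $1$ and $2$ occur, and some block has height $N$. Three blocks give row 4 and two blocks give rows 5 and 6, with $k=N$. The word $u\sigma(0^{N-1})v^*$ is weak in row 6 only.

\emph{Type $\III$.} The left words are the $f_h$. As all letters occur, $H$ contains both parities and $N\ge2$. By~\eqref{eq:strong}, (b) means that only $N-2$ may belong to $H$ without being its largest element of that parity. So $H=\{g,N-2,N\}$ or $H=\{g,N\}$, with $g<N$ and $N-g$ odd. This gives rows 7--9 with $h=N$.

In each type, the strong and weak words $f_h$ are read from the two criteria above.
\end{proof}

\section{$\cS$-adic characterization}\label{sec:char}

\subsection{Valid paths}

Consider an infinite path in $\cG$, with vertices $(V_n)_{n\ge0}$ and label $(\gamma_n)_{n\ge0}$. Put $A_n=B_{V_n}$ and $\Gamma_n=\gamma_{[0,n)}$, with $\Gamma_0$ the identity.

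A \emph{thread} of the path is a sequence of letters $(x_n\in A_n)_{n\ge q}$, for some $q$, of one of the following two kinds:
\begin{itemize}
\item for all $n\ge q$, $\gamma_n(x_{n+1})=x_n$;
\item for all $n\ge q$, the letter $x_n$ occurs in no word $\gamma_n(y)$ with $y\in A_{n+1}\setminus\{x_{n+1}\}$.
\end{itemize}

The edges of rows 2 and 3 are \emph{openings}, and those of rows 2, 5, 6 and 9 are \emph{closings}. An edge of row 2 opens first and then closes. The same terms apply to the mirror edges. Openings and closings alternate along any path.

We give each of them an integer \emph{value}. Suppose that $\gamma_n$ labels a left edge, and put
\[
\lambda=|\CS(\Gamma_n(01),\Gamma_n(10))|,\qquad \rho_{ab}=|\CP(\Gamma_n(ab),\Gamma_n(ba))| .
\]
An opening has value $\lambda+\rho_{01}$. A closing with $\gamma_n(1)=z^ky$ has value
\[
\lambda+(k-1)|\Gamma_n(z)|+\rho_{zy}\ \text{ in rows 2, 5 and 9},\qquad
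\lambda+(k-1)|\Gamma_n(0)|+\rho_{12}\ \text{ in row 6}.
\]
A right edge has the values of the left edge that it mirrors, computed with $\widetilde\Gamma_n\iota_{V_n}$ in place of $\Gamma_n$. If $V_0\ne\I$, we add an opening of value $-1$ before the first edge. Let $\alpha_j$ be the value of the $j$-th opening. Let $\beta_j$ be the value of the closing that follows it, with $\beta_j=+\infty$ if there is none.

\begin{definition}\label{def:valid}
An infinite path in $\cG$ is \emph{valid} if
\begin{enumerate}
\item it has infinitely many left edges and infinitely many right edges;
\item it has no thread;
\item $\beta_j\le\alpha_{j+1}$ whenever it has a $(j+1)$-th opening.
\end{enumerate}
\end{definition}

These conditions involve only the edges and their labels. We shall see that they account for properness, weak primitivity and the bound on the complexity, in this order.

Throughout this section we put $\tau=\tau_{V_0}$ and $\sigma_n=\tau\Gamma_n$. By Lemma~\ref{lem:step} and its mirror version, $\sigma_n$ has type $V_n$. Its root $(u_n,v_n)$ has non-decreasing lengths. Each left edge increases $|u_n|$ and each right edge increases $|v_n|$, so $|u_nv_n|\ge n$.

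\subsection{The directive word of a path}

\begin{lemma}\label{lem:thread}
The label of an infinite path is weakly primitive if and only if the path has no thread.
\end{lemma}

\begin{proof}
A thread of the first kind gives $\gamma_{[q,n)}(x_n)=x_q$ for all $n$. For a thread of the second kind, $x_q$ does not occur in $\gamma_{[q,n)}(y)$ when $y\ne x_n$. Both prevent weak primitivity.

Conversely, suppose that the label is not weakly primitive. There are then $q$ and $x\in A_q$ such that the set
\[
C_n=\{y\in A_n\mid x\text{ does not occur in }\gamma_{[q,n)}(y)\}
\]
is non-empty for all $n\ge q$. We have $\gamma_n(C_{n+1})\subset C_n^*$. Also $C_n\ne A_n$, because the images under each label use all letters. These images are distinct and none is a proper power of a letter. So if $C_n$ is a singleton, then $C_{n+1}$ is a singleton that $\gamma_n$ maps onto $C_n$, and we obtain a thread of the first kind. Otherwise every $C_n$ consists of two letters out of three, and the missing letters form a thread of the second kind.
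\end{proof}

\begin{lemma}\label{lem:adic}
Every label of $\cG$ is a product of elements of $\cS$. If a path satisfies conditions (1) and (2), then its label has a contraction made of proper morphisms. Moreover, any sequence in $\cS^{\mathbb N}$ of which the label is a contraction is a directive word of the subshift $X_0$ generated by the label, and of no other subshift.
\end{lemma}

\begin{proof}
The morphisms $E_{01}$ and $E_{12}$ generate all permutations. Conjugating $G$ and $D$ by permutations gives $G_{ab}:a\mapsto ba$ and $D_{ab}:a\mapsto ab$ for all $a\ne b$, the other letters being fixed. For $\{x,y\}=\{1,2\}$ and $j,k\ge0$,
\[
G_{y0}^{\,j}\,G_{x0}^{\,k}\,D_{0x}:\qquad 0\mapsto0^{k+1}x,\quad x\mapsto0^kx,\quad y\mapsto0^jy .
\]
The images under each label in rows 4--9 are among three such words. The same is true in rows 1--3 after composing on the left with $M$ or $E_{01}M$. Composing on the right with a permutation, and then with $M$ if the edge ends in $\I$, yields the label. Reversal exchanges $G$ and $D$ and fixes the other elements of $\cS$, which settles the right edges.

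Under condition (1), both $|u_n|$ and $|v_n|$ tend to infinity. Fix $q$ and take $n$ such that $u_n$ is longer than all the words $u_q\sigma_q(x)$. If $\gamma_{[q,n)}(y)$ ends with $x$, then $u_n\sigma_n(y)$ ends with both $u_n$ and $u_q\sigma_q(x)$. So $u_q\sigma_q(x)$ is a suffix of $u_n$, and $x$ does not depend on $y$ by Lemma~\ref{lem:fork}. First letters are treated symmetrically. Hence there is a contraction $(\Delta_j)$ made of proper morphisms.

Let the images under $\Delta_j$ begin with $x_j$ and end with $y_j$. Let $(\varphi_t)\in\cS^{\mathbb N}$ have the label as a contraction. For $t$ large with respect to $j$, the image of any two-sided sequence under $\varphi_0\cdots\varphi_t$ shows the word $\Delta_0\cdots\Delta_{j-1}(y_j.x_j)$ around the origin. This word is a factor of $X_0$, since $y_jx_j$ occurs in the image under $\Delta_j$ of any word of length $2$. By Lemma~\ref{lem:thread}, the lengths of its two halves tend to infinity with $j$, and so do the lengths $|\varphi_0\cdots\varphi_t(a)|$ with $t$. So the limit that defines an $\cS$-adic subshift exists for any choice of letters, and it lies in the minimal subshift $X_0$.
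\end{proof}

\subsection{Complexity along a path}

\begin{proposition}\label{prop:formula}
Let $X$ be generated by the weakly primitive label of an infinite path in $\cG$. Then, for all $n\ge0$,
\begin{equation}\label{eq:formula}
s_X(n)=1+\Card\{j\mid\alpha_j<n\le\beta_j\}.
\end{equation}
Moreover, $1\le s_X(n)\le2$ for all $n$ if and only if the path satisfies condition (3).
\end{proposition}

\begin{proof}
Let $X_q$ be the subshift generated by $(\gamma_n)_{n\ge q}$, and let $Z=\tau\cdot X$. Then $Z=\sigma_q\cdot X_q$ for all $q$. By Lemma~\ref{lem:step}, the sets $\cB(\sigma_q)$ decrease, starting from $\cB(\tau)$. Their intersection is empty because $|u_qv_q|\ge q$. So each word of $\cB(\tau)$ is removed at exactly one step.

If $\gamma_q$ labels a left edge, its images are the blocks of $X_q=\gamma_q\cdot X_{q+1}$. By Lemma~\ref{lem:blocks}, the strong and weak words removed at step $q$ are those of Table~\ref{tab:edges}, with $\sigma=\sigma_q$. Right edges are symmetric. Thus the strong words of $\cB(\tau)$ correspond bijectively to the openings carried by edges, and the weak words to the closings.

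For distinct words $w,w'$ of equal length, the longest common prefix of $\tau(w)$ and $\tau(w')$ has weight $|\CP(w,w')|$, and likewise for suffixes. So the value of an opening or closing is the weight of the corresponding word. Since $s_X(0)$ is $1$ if $V_0=\I$ and $2$ otherwise, Lemma~\ref{lem:tau} gives
\[
s_X(n)=1+\Card\{j\mid\alpha_j<n\}-\Card\{j\mid\beta_j<n\}.
\]

Suppose that the $j$-th opening occurs at step $q$. Then $V_q=\I$ and its strong word is $u_qv_q$. Every other word of $\cB(\sigma_q)$ has the form $u_q\sigma_q(w)v_q$ with $w\ne\varepsilon$, so it has larger weight. Hence $\alpha_j<\beta_j$ and $\alpha_j<\alpha_{j+1}$. These inequalities also hold for the opening of value $-1$. This proves~\eqref{eq:formula}.

Under condition (3) the intervals $(\alpha_j,\beta_j]$ are disjoint, so $1\le s_X\le2$. If instead $\beta_j>\alpha_{j+1}$, then $n=\alpha_{j+1}+1$ lies in two of them and $s_X(n)\ge3$.
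\end{proof}

\begin{example}
Suppose that a path with weakly primitive label starts with the loop $[1,0^k1]$ of row 2, and that its second edge is an opening. Then $\alpha_1=0$, $\beta_1=k-1$ and $\alpha_2=1$. For $k\ge3$ we get $s_X(2)\ge3$, so condition (3) cannot be omitted.
\end{example}

\begin{example}
The Chacon subshift is built from the words $t_0=0$ and $t_{j+1}=t_jt_j1t_j$. It is generated by the path that starts with $[0,10]$ (row 1) and then alternates $[1,01,001]$ (row 3) and $[2,01]$ (row 6). Indeed $\Gamma_{2j+1}=[t_j,1t_j]$. One finds $\alpha_j=|t_{j-1}|$ and $\beta_j=|t_j|$, and~\eqref{eq:formula} gives the known complexity $2n-1$ for $n\ge2$.
\end{example}

\subsection{Existence of a path}

In this subsection, $X$ is minimal and $1\le s_X(n)\le2$ for all $n$. It is then aperiodic and has two or three letters. We first choose the initial vertex.

If $X$ has two letters, let $V_0=\I$. Suppose that it has three. There are right special factors of every length, and a suffix of a factor keeps all its right extensions. So there is a pair of letters $P$ such that, for each $n$, some factor of length $n$ can be followed by both letters of $P$. Choose a pair $\Lambda$ with the symmetric property on the left. Rename the letters so that $\Lambda=\{1,2\}$ and $P$ is $\{1,2\}$ or $\{0,1\}$. Let $V_0$ be $\II$ or $\III$ accordingly. In all cases put $\tau=\tau_{V_0}$ and $Z=\tau\cdot X$.

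\begin{lemma}\label{lem:strong}
A strong word $f\in\cB(\tau)$ is a suffix of every right special factor of $Z$ longer than $f$. In particular, of any two strong words of $\cB(\tau)$, one is a suffix of the other.
\end{lemma}

\begin{proof}
If $V_0=\I$, then $0f$ and $1f$ are right special. By~\eqref{eq:first} there is no other right special factor of that length, and the first statement follows.

Let $V_0\ne\I$ and write $f=\ell\tau(w)r$. We first show that $r=v^*$. Call a factor of $X$ \emph{$c$-special} if it can be followed by $c$ and also by a letter of $P$. In the first sum of~\eqref{eq:first}, a factor contributes $1$ for being $c$-special and $1$ for being followed by both letters of $P$. By the choice of $P$, there is at most one $c$-special factor of each length.

Suppose that $r=v$. If $\ell=u^*$, then $1w$ and $2w$ are both $c$-special by~\eqref{eq:classes}, which is impossible. So $\ell=u$. Then $0w$ is $c$-special, and $xwc,\,x'wy\in\Fac(X)$ for some $x,x'\in\Lambda$ and $y\in P$. If $x=x'$, then $xw$ is $c$-special. If $x\ne x'$, then $w$ has three left extensions, so it is the only left special factor of its length. By the choice of $\Lambda$, there is then a letter $b$ with $1wb,\,2wb\in\Fac(X)$. Now $x'w$ is $c$-special if $b=c$, and $xw$ is $c$-special if $b\in P$. In every case we have a second $c$-special factor of length $|w|+1$, a contradiction. Hence $r=v^*$, and $\ell=u^*$ by symmetry.

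Thus $f=\wb\tau(w)\#\wb$, and each of $1w$ and $2w$ can be followed by both letters of $P$. By~\eqref{eq:first}, they are the only right special factors of $X$ of their length, and neither can be followed by $c$. It suffices to treat a right special factor $f'$ of $Z$ of length $|f|+1=4|w|+4$. By Lemma~\ref{lem:ext}, $f'=\ell'\tau(w')r'$ with $|\ell'|\le3$ and $r'\in\{\#,\#\wb\}$. Comparing lengths gives $|w'|=|w|$ and $|\ell'|\ge2$. So $\ell'$ determines the letter $x$ that precedes $w'$, and $xw'$ can be followed by a letter from each class of $r'$. This forces $xw'\in\{1w,2w\}$ and $r'=\#\wb$. Hence $f'$ ends with $f$.

For the last statement, let $f$ and $f'$ be strong with $|f|\le|f'|$. Apply the first statement to a right special word $af'$, where $a$ is a letter.
\end{proof}

\begin{proposition}\label{prop:exist}
With the letters named as above, $X$ is generated by the weakly primitive label of a path in $\cG$ that starts in $V_0$ and satisfies condition (1).
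\end{proposition}

\begin{proof}
We construct the path together with minimal aperiodic subshifts $X_n$ over $A_n$, such that $X_0=X$ and $X_n=\gamma_n\cdot X_{n+1}$. Suppose that this is done up to $X_n$. Write $\sigma=\sigma_n$, with root $(u,v)$, so that $Z=\sigma\cdot X_n$ and $\cB(\sigma)\subset\cB(\tau)$. Say that the left side is \emph{free} if condition (b) of Lemma~\ref{lem:blocks} holds, for some choice of $z$ when $V_n=\I$. Define freeness of the right side symmetrically.

\emph{If $V_n=\I$, both sides are free.} For $i,j\ge1$, neither of $u\sigma(0^i)v$ and $u\sigma(1^j)v$ is a suffix of the other, by Lemma~\ref{lem:fork}. By Lemma~\ref{lem:strong}, they are not both strong. So for some $z$, no word $u\sigma(z^i)v$ with $i\ge1$ is strong.

\emph{If $V_n\ne\I$, at least one side is free.} Otherwise there are a strong left word and a strong right word. The first does not contain $u^*v$ and the second does not contain $uv^*$, by~\eqref{eq:avoid} and its mirror version. By Lemma~\ref{lem:strong}, one is a suffix of the other, and so contains neither. It therefore equals $u\sigma(w)v$ with $w\in0^*\cap c^*$.

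In type $\III$ this means that $uv$ is strong, and we put $j=0$. In type $\II$, some $u\sigma(0^i)v$ is strong, and we let $j$ be the least height of a block of $X_n$. By~\eqref{eq:strong}, $u\sigma(0^j)v$ is strong as well. In both types, $0^jy\in\Fac(X_n)$ for each $y\in P$. Hence $u\sigma(0^j)v^*$ is right special, and it is longer than the strong word $u\sigma(0^j)v$. But it does not end with $uv$, since $uv$ occurs in $uv^*$ only as a prefix. This contradicts Lemma~\ref{lem:strong}.

\emph{The next edge.} Choose a free side. If both are free, choose one that has been used least often so far. Say it is the left side. Being aperiodic, $X_n$ has at least two blocks. Lemma~\ref{lem:blocks} provides a left edge whose label $\gamma_n$ lists them. Put $X_{n+1}=\{\by\mid\gamma_n(\by)\in X_n\}$. This is an aperiodic subshift over $A_{n+1}$, and $X_n=\gamma_n\cdot X_{n+1}$. It is also minimal. Indeed, if $w$ is one of its factors, then some word $x\gamma_n(w)$ with $x\ne z$ occurs in every element of $X_n$, and each such occurrence comes from an occurrence of $w$.

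\emph{Condition (1).} By our rule, it suffices to show that both sides are free infinitely often. This is clear if the path visits $\I$ infinitely often. Otherwise there is no opening from some step $q$ on. Every word of $\cB(\sigma_q)$ is removed at some step $n\ge q$, so none is strong, by Lemmas~\ref{lem:step} and~\ref{lem:blocks}. Both sides are then free at all steps $n\ge q$.

\emph{Weak primitivity.} For $x\in A_n$, the factor $u_n\sigma_n(x)v_n$ of $Z$ has period $|\sigma_n(x)|$ and length greater than $n$. As $Z$ is minimal and aperiodic, $\min_x|\sigma_n(x)|$ tends to infinity. For fixed $q$, the words $\gamma_{[q,n)}(x)$ are thus factors of $X_q$ whose lengths tend to infinity. By minimality, they eventually contain all letters of $A_q$. So the label is weakly primitive. It generates a subshift contained in $X$, which is $X$ by minimality.
\end{proof}

\subsection{Final result}

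The condition $1\le p_X(1)-p_X(0)\le2$ forces two or three letters, so we may take the alphabet to be $\{0,1\}$ or $\{0,1,2\}$.

\begin{theorem}\label{thm:final}
Let $\cS=\{G,D,M,E_{01},E_{12}\}$. A subshift $X$ is minimal and satisfies
\[
1\le p_X(n+1)-p_X(n)\le2\qquad\text{for all }n\ge0
\]
if and only if it is $\cS$-adic with a directive word that has a contraction $(\pi,\gamma_0,\gamma_1,\dots)$, where $\pi$ is a permutation of the letters and $(\gamma_n)_{n\ge0}$ labels a valid path in $\cG$. This contraction is then weakly primitive, and it can be further contracted into proper morphisms.
\end{theorem}

\begin{proof}
Suppose that $X$ is minimal with $1\le s_X\le2$. Proposition~\ref{prop:exist} gives a permutation $\pi$ and a path satisfying condition (1), whose weakly primitive label generates $\pi^{-1}\cdot X$. The path satisfies condition (2) by Lemma~\ref{lem:thread}, and condition (3) by Proposition~\ref{prop:formula}. Lemma~\ref{lem:adic} provides the directive word.

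Conversely, suppose that $X$ has such a directive word. By Lemmas~\ref{lem:thread} and~\ref{lem:adic}, the label is weakly primitive, has a proper contraction and generates $\pi^{-1}\cdot X$. So $X$ is minimal, and Proposition~\ref{prop:formula} gives $1\le s_X\le2$.
\end{proof}

The two extremal complexities are read directly from~\eqref{eq:formula}.

\begin{corollary}
A subshift is minimal with complexity $2n+1$ (resp.\ $2n$) for all $n\ge1$ if and only if it has a directive word as in Theorem~\ref{thm:final} whose path satisfies the following conditions:
\begin{enumerate}
\item it starts in $\II$ or $\III$ (resp.\ it starts in $\I$ and its first edge is an opening);
\item every closing is followed by an opening, and $\beta_j=\alpha_{j+1}$ whenever $\beta_j$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
By~\eqref{eq:formula}, these complexities mean that the disjoint intervals $(\alpha_j,\beta_j]$ cover exactly the integers $n\ge0$ (resp.\ $n\ge1$). This says that $\alpha_1=-1$ (resp.\ $\alpha_1=0$) and that each finite $\beta_j$ equals $\alpha_{j+1}$. For a path starting in $\I$, we have $\alpha_1=|u_qv_q|\ge q$, where $q$ is the step of the first opening, and $u_0v_0=\varepsilon$. So $\alpha_1=0$ exactly when $q=0$.
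\end{proof}

\begin{thebibliography}{GLL22}

\bibitem[AR91]{AR} P.~Arnoux and G.~Rauzy. Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$. \emph{Bull. Soc. Math. France} 119 (1991), 199--215.

\bibitem[Cas97]{Cas} J.~Cassaigne. Complexit\'e et facteurs sp\'eciaux. \emph{Bull. Belg. Math. Soc. Simon Stevin} 4 (1997), 67--88.

\bibitem[Dur98]{Dur98} F.~Durand. A characterization of substitutive sequences using return words. \emph{Discrete Math.} 179 (1998), 89--101.

\bibitem[Dur00]{Dur00} F.~Durand. Linearly recurrent subshifts have a finite number of non-periodic subshift factors. \emph{Ergodic Theory Dynam. Systems} 20 (2000), 1061--1078.

\bibitem[Esp23]{Esp} B.~Espinoza. The structure of low complexity subshifts. arXiv:2305.03096.

\bibitem[Fer96]{Fer} S.~Ferenczi. Rank and symbolic complexity. \emph{Ergodic Theory Dynam. Systems} 16 (1996), 663--682.

\bibitem[GL25]{GL} F.~Gheeraert and J.~Leroy. $\mathcal S$-adic characterization of minimal dendric shifts. \emph{Discrete Math. Theor. Comput. Sci.} 27:2 (2025), article 2. arXiv:2206.00333.

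\bibitem[GLL22]{GLL} F.~Gheeraert, M.~Lejeune and J.~Leroy. $\mathcal S$-adic characterization of minimal ternary dendric shifts. \emph{Ergodic Theory Dynam. Systems} 42 (2022). arXiv:2102.10092.

\bibitem[Klo12]{Klo} K.~Klouda. Bispecial factors in circular non-pushy D0L languages. \emph{Theoret. Comput. Sci.} 445 (2012), 63--74.

\bibitem[Ler14]{Ler} J.~Leroy. An $S$-adic characterization of minimal subshifts with first difference of complexity $1\le p(n+1)-p(n)\le2$. \emph{Discrete Math. Theor. Comput. Sci.} 16:1 (2014), 233--286. arXiv:1305.0434.

\bibitem[MH40]{MH} M.~Morse and G.~A.~Hedlund. Symbolic dynamics II. Sturmian trajectories. \emph{Amer. J. Math.} 62 (1940), 1--42.

\bibitem[Rot94]{Rote} G.~Rote. Sequences with subword complexity $2n$. \emph{J. Number Theory} 46 (1994), 196--213.

\end{thebibliography}

\end{document}
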